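# Two-distance-transitive graphs of prime valency and girth three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers, Jin, Li and Praeger classified the 2-geodesic-transitive graphs of prime valency and girth 3. We prove that their conclusion holds, for every prime, under the weaker hypothesis of 2-distance-transitivity. The main tool is a new bound on the second eigenvalue, and hence on the order, of a 2-distance-transitive graph.

## 1. Introduction

Throughout, Γ is a finite, simple, connected, non-complete graph. We write Γ_i(v) for the set of vertices at distance i from v, and Γ(v) = Γ₁(v).

The graph is *2-distance-transitive* if Aut Γ is transitive on the ordered pairs at distance i, for i = 0, 1, 2. It is *2-geodesic-transitive* if Aut Γ is transitive on arcs and on 2-geodesics, that is, induced paths (x,v,y). The second property implies the first, but not conversely [6, Theorem 1.3]. A 2-geodesic-transitive graph fails to be 2-arc-transitive exactly when it has girth 3.

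For a prime p ≡ 1 (mod 4), let X_p be the Taylor extension of the Paley graph. Its vertices are x⁺ and x⁻ for x ∈ F_p ∪ {∞}. The vertex ∞^ε is adjacent to x^ε for every x ∈ F_p. For distinct x, y ∈ F_p, the vertex x^ε is adjacent to y^ε if x−y is a square, and to y^{−ε} otherwise. This is a geodesic-transitive antipodal double cover of K_{p+1} with automorphism group PSL(2,p) × Z₂ [6].

**Previous results.** The main theorem of Devillers, Jin, Li and Praeger ([6, Theorem 1.2], published in [7]) says that the X_p are the only 2-geodesic-transitive graphs of prime valency and girth 3. For 2-distance-transitive graphs, the best results I know of are the following.

- Corr, Jin and Schneider [4] classified those of valency at most 5 that are not 2-arc-transitive. They also restricted the parameters in the case of prime valency and girth 4.
- Jin, Koolen and Lv [11] showed that a locally primitive one of valency at most 8 is 2-arc-transitive or the icosahedron X₅. This settles the primes p ≤ 7.
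- Arbitrary prime valency was treated in [8, 10] under the extra assumption that a vertex stabiliser is primitive on Γ₂(v). In girth 3 this forces |Γ₂(v)| = p, the easy case handled in Lemma 2 below.

**New results.**

**Theorem A.** *A graph of prime valency p and girth 3 is 2-distance-transitive if and only if p ≡ 1 (mod 4) and the graph is isomorphic to X_p.*

So for prime valency and girth 3, 2-distance-transitivity already implies geodesic-transitivity. In particular, every 2-distance-transitive graph of prime valency p ≡ 3 (mod 4) is triangle-free. Section 5 shows that arc-transitivity would not suffice, and that "girth 3" cannot be replaced by "not 2-arc-transitive". We do not classify the graphs of girth 4.

For a 2-distance-transitive graph with n vertices and valency k, we use the following notation.

- λ and μ are the numbers of common neighbours of two vertices at distance 1 and 2, respectively.
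- b = k−λ−1 and j = b/μ, so that |Γ₂(v)| = jk.
- A vertex of Γ₂(v) has a₂ neighbours in Γ₂(v) and b₂ neighbours in Γ₃(v).
- Σ is the *local graph*, induced on Γ(v).

The main tool applies to any valency.

**Theorem B.** *Let Γ be 2-distance-transitive with λ ≥ 3, and suppose that Σ is connected and not complete multipartite. Suppose that both λ and the multiplicity of the second largest eigenvalue of Σ are at least 2j. Then the second largest eigenvalue θ of Γ satisfies θ ≤ k−b₂, and*
$$n\le (1+k+jk)^2/(k+1).$$

Its proof combines Terwilliger's local eigenvalue bound with a quadrangle inequality of a standard kind; see [1, §4.4] and [3]. It compares Σ with a strongly regular graph, in the spirit of the theory of tight graphs [12]. Averaged local parameters are also used by Qiao and Xia [13], who study the range j ≤ 2.

The proof of Theorem A uses the classification of finite simple groups only in Lemma 5.

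## 2. Proof of Theorem B

For y, y′ ∈ Γ(v), let c(y,y′) be their number of common neighbours in Σ. Let λ′ and ν be the averages of c over adjacent pairs and over distinct non-adjacent pairs, respectively. Counting induced paths in Σ, and noting that v is a further common neighbour of each pair, gives
$$\lambda(\lambda-1-\lambda')=b\nu,\qquad \nu\le\mu-1.\tag{1}$$

### Step 1: local eigenvalues

The hypotheses on Σ give 0 < ν < λ. Define real numbers r, g > 0 by
$$rg=\lambda-\nu,\qquad r-g=\lambda'-\nu,$$
and put σ = g−1. Then g ≤ r+ν, since λ′ ≥ 0. By (1),
$$(r+1)\sigma=b\nu/\lambda>0.\tag{2}$$

Let A be the adjacency matrix of Σ, and let φ(x) = (x−r)(x+g). Then φ(λ) = kν, tr φ(A) = kν and tr Aφ(A) = kλν. Summing over the k−1 eigenvalues η ≠ λ of A, we get ∑φ(η) = ∑ηφ(η) = 0. In particular
$$\sum(\eta+g)(\eta-r)^2=\sum(\eta-r)(\eta+g)^2=0.$$
The η are not all equal, so η_min ≤ −g and η_max ≥ r. The multiplicity hypothesis now gives
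$$2j(r+g)^2\le\sum(\eta+g)^2=(r+g)\sum(\eta+g)=(r+g)(bg+\lambda\sigma).$$
By (2), this inequality and the hypothesis λ ≥ 2j become, respectively,
$$2(r+g)\le\mu\Big(g+\frac{\nu}{r+1}\Big),\tag{3}$$
$$2(r+1)\sigma\le\mu\nu.\tag{4}$$

We also have η_min ≤ −2. Indeed, a connected regular graph with least eigenvalue greater than −2 is complete or an odd cycle (Doob and Cvetković; see [1, §3.12]).

### Step 2: a lower bound for a₂

Let w ∈ Γ₂(v) and B = Γ(v) ∩ Γ(w). Counting the induced copies of K₄ minus an edge in two ways shows that the graph induced on B has average valency ν.

For x ∈ Γ(v), put α(x) = |Γ(x) ∩ B|. Then ∑α(x)² is the sum of c(y,y′) over y, y′ ∈ B, and it does not depend on w. As w varies, distinct y, y′ lie together in λ−1−c(y,y′) of the sets B if they are adjacent, and in μ−1−c(y,y′) of them otherwise. Summing over w and using concavity,
$$jk\sum_x\alpha(x)^2\le kb\lambda+k\lambda\lambda'(\lambda-1-\lambda')+kb\nu(\mu-1-\nu).$$
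The vertices of B contribute at least μν² to ∑α(x)². By (1), it follows that
$$\sum_{x\notin B}\alpha(x)^2\le\mu\big(\lambda-\nu+\nu(\lambda'+\mu-2\nu)\big)=\mu^2\nu W,$$
where
$$Y=\frac{\nu+g}{\mu},\qquad W=1+\frac{(r-\nu)Y}{\nu}.$$

The sum of α(x) over x ∉ B is μ(λ−ν) = μrg > 0, so W > 0. Each x ∉ B with α(x) > 0 lies in Γ₂(w), so there are at most a₂ such vertices. Cauchy–Schwarz gives
$$a_2\ge \frac{r^2g^2}{\nu W}.\tag{5}$$

### Step 3: upper bounds for θ

We may assume θ > 0. Project the vertices onto the θ-eigenspace and normalise. This gives unit vectors x̂ whose inner products at distances 1 and 2 are
$$u_1=\theta/k,\qquad u_2=(\theta^2-\lambda\theta-k)/(kb).$$
Put z = (θ+1)/b and κ = zσ. Then u₁−u₂ = (1−u₁)z, so the Gram matrix of Γ(v) is
$$u_2J+(1-u_1)\big(I+z(A+I)\big).$$
It is positive semidefinite, so 1+z(η_min+1) ≥ 0. Thus κ ≤ 1 and z ≤ 1.

Next,
$$0\le\Big\|\frac{\hat v+\hat w}{2}-\frac1\mu\sum_{x\in B}\hat x\Big\|^2=(1-u_1)\Big(\frac{1-3z}{2}+\frac{1+z(\nu+1)}{\mu}\Big).$$
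Using z ≤ 1/σ or z ≤ 1 in the last fraction, we obtain
$$\kappa\le\min\Big(1,\frac{\sigma+2Y}{3}\Big),\qquad\text{and}\qquad z\le\min\Big(1,\frac{1+4Y/g}{3}\Big)\ \text{ if } g\le2.\tag{6}$$

### Step 4: an inequality

Put
$$U=W+\frac{(\nu+g)Y}{4\nu}=1+\frac{(4r-3\nu+g)Y}{4\nu}.$$
We claim that **κU ≤ g**. Define
$$\gamma=\frac34+\frac{3-\sigma}{4g\sigma}=\frac{3\sigma^2+2\sigma+3}{4g\sigma},$$
$$U_0=1+\frac g2-\Big(\frac34-\frac1g\Big)Y,\qquad U_1=1+\frac{g^2}{2\sigma}-\gamma Y.$$

First suppose ν ≥ gσ. Then r ≤ μg/2 + ν/g − g. This is immediate if r+1 ≤ μg/2, and follows from (3) otherwise. Hence
$$U\le U_0+\frac g\nu\Big(\frac g2-\frac{3Y}4\Big)\le\max(U_0,U_1),$$
because the middle expression is linear in g/ν ∈ [0, 1/σ], with endpoint values U₀ and U₁.

Now suppose ν ≤ gσ. By (4),
$$\frac{(r+1)Y}{\nu}\le\frac{\nu+g}{2\sigma}\le\frac{g^2}{2\sigma}.\tag{7}$$
If also σ ≤ 3, then
$$U=1+\frac{(r+1)Y}{\nu}-\frac{3Y}4-\frac{(3-\sigma)Y}{4\nu}\le U_1.$$
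So U ≤ max(U₀,U₁), except possibly when σ > 3 and ν < gσ.

*Case σ > 3.* Both U₀ and U₁ are at most 1+g²/(2σ) ≤ g, so we may assume ν < gσ. If g ≤ 4+3ν, then (7) gives U ≤ 1+g²/(2σ) ≤ g. Otherwise ν+g < 4g/3. Also 4r−3ν+g ≤ 5r, since g ≤ r+ν. Then (7) gives U ≤ 1+5g/(6σ) < g. As κ ≤ 1, the claim holds.

*Case 1 ≤ σ ≤ 3.* Here U₀ ≤ 1+g/2 ≤ g and γ ≤ 1. Write Y = (3−σ)/2 − x. Then
$$U_1=g-\frac{(\sigma-1)^2(\sigma+5)}{8g\sigma}+\gamma x.$$
If x ≤ 0, then U₁ ≤ g. If x > 0, then (6) gives κU₁ ≤ (1−2x/3)(g+x) ≤ g.

*Case σ < 1.* Here 1 < g < 2, and Y ≤ 2 by (1). Thus U₀ ≤ 2, and κU₀ ≤ 2σ ≤ g. Also σγ ≤ 1. Write Y = g/2 − x. Then
$$\sigma U_1=\frac{\sigma^2+14\sigma+1}{8}+\sigma\gamma x\le g+\max(x,0).$$
If x ≤ 0, then κU₁ = zσU₁ ≤ g. If x > 0, then (6) gives κU₁ ≤ (1−4x/(3g))(g+x) ≤ g.

This proves the claim.

### Step 5: conclusion

Put R = r²g/ν and L = r(ν+g)/ν. By (2), b/σ = 1+R+L. Therefore
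$$\theta=\kappa(1+R+L)-1\le (g/U)(R+L).$$
Since L²/(4μ) = R(U−W)/g, the arithmetic–geometric mean inequality gives gL/U ≤ μ + gR(U−W)/U². With (5), this yields
$$\theta\le\mu+gR\,\frac{2U-W}{U^2}\le\mu+\frac{gR}{W}\le\mu+a_2=k-b_2.$$

A ball of radius 2 has h = 1+k+jk vertices, and jkb₂ edges leave it. The standard spectral bound on edge cuts gives
$$jkb_2\ge(k-\theta)h(1-h/n)\ge b_2h(1-h/n).$$
If b₂ > 0, this rearranges to n ≤ h²/(k+1). If b₂ = 0, then n = h. ∎

## 3. Local analysis for prime valency

In Sections 3 and 4, Γ is 2-distance-transitive, of prime valency p and girth 3, and G = Aut Γ.

The graph Σ is neither complete nor edgeless. So p is odd and G_v is not 2-transitive on Γ(v). By Burnside's theorem [2], we can identify Γ(v) with F_p so that G_v induces P⋊M, where P is the translation group and M ≤ F_p^*.

Thus an automorphism fixing a vertex and two of its neighbours fixes all its neighbours. Every edge lies in a triangle, so by connectedness such an automorphism is trivial. Hence G_v = P⋊M, as in [6]. Put m = |M|.

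We have Σ = Cay(F_p,S) with |S| = λ. This graph is connected and, having prime order, is not complete multipartite. Let H be the stabiliser of S in F_p^*. It contains M and −1, and |H| divides λ and b. The nontrivial eigenvalues of Σ are the sums of e^{2πi as/p} over s ∈ S, for a ≠ 0. Each has multiplicity |H|.

If μ = p, then Σ would be complete multipartite. So μ < p, and μ divides b because pb/μ is an integer. Thus j is an integer, and it divides m because G_v is transitive on Γ₂(v). Put
$$d=m/j,\qquad t=b/m.$$
Then μ = td, and the stabiliser of an ordered pair at distance 2 has order d. We keep the notation λ′ and ν of (1).

**Lemma 1.** *If Σ is self-complementary, then j = 1.*

*Proof.* Here λ = b. Two non-adjacent vertices of Σ have on average p−2−2λ+ν = ν−1 common non-neighbours, so λ′ = ν−1. Then (1) gives ν = b/2 and μ > b/2. ∎

**Lemma 2.** *If j = 1, then p ≡ 1 (mod 4) and Γ ≅ X_p.*

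*Proof.* (Compare [1, Theorem 1.5.5].) The valency is odd, so n is even. Thus n ≠ 2p+1 and b₂ ≥ 1.

Let w ∈ Γ₂(v) and x ∈ Γ(w) ∩ Γ₃(v). Since μ = b, the set Γ(v) ∩ Γ(w) consists of all the non-neighbours of x in the local graph at w. Distinct vertices of Σ have distinct sets of non-neighbours, so b₂ = 1.

Consequently every common neighbour of w and x lies in Γ₂(v). The local graph at x is connected, so Γ(x) = Γ₂(v). Hence n = 2p+2, each vertex v has a unique antipode v′, and every other vertex is adjacent to exactly one of v and v′. In particular Σ determines Γ.

Distinct y, y′ ∈ Γ(v) now have p+1−2λ+2c(y,y′) common neighbours in Γ if they are adjacent, and p−1−2λ+2c(y,y′) otherwise. So Σ is strongly regular and has two nontrivial eigenvalues. Therefore H is the group of squares, p ≡ 1 (mod 4), and Σ is the Paley graph. ∎

**From now on, assume j ≥ 2.**

**Lemma 3.** *One of the following holds:*

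1. *m is odd and 4m ≤ p−1;*
2. *m is even, p = 3m+1, and 2j divides m.*

*In both cases 2j divides |H|, and p ≥ 13.*

*Proof.* If m is odd, then 2m divides |H|, and hence divides λ and b. This gives the first alternative.

Let m be even. For each 2-geodesic (x,v,y), exactly one element s ∈ G_v interchanges x and y, namely a ↦ x+y−a. Let F(x,v,y) be the number of common neighbours of x and y fixed by s.

For fixed x and y, exactly d elements of G interchange them. The fixed points of these elements partition the μ common neighbours into at most d classes. By Cauchy–Schwarz, the average of F is at least μ/d = t, with equality only if every class has size t.

By vertex-transitivity and translation, this average can be computed over the b 2-geodesics (a,v,−a), where 2a ∉ S ∪ {0}. For all of these, s is the map a ↦ −a. It fixes v, and it fixes only the vertex 0 in Γ(v). It inverts P, so it fixes at most one vertex in each of the j regular P-orbits on Γ₂(v). It fixes none there if d is odd. Counting the contributions of these fixed vertices, and using jμ = b, gives
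$$bt\le b+\min(\lambda,b)+\varepsilon b,\tag{8}$$
where ε = 1 if d is even and ε = 0 otherwise. Thus t ≤ 3.

If t = 3, equality holds throughout. Then each class has size 3, and with each of its vertices it contains the unique neighbour of that vertex fixed by s. This gives a perfect matching on three vertices, which is absurd. So t ≤ 2.

By inclusion–exclusion, ν ≥ λ−b+1. Also ν < μ ≤ b/2 ≤ m. Since m divides λ and b, it follows that λ ≤ b.

If λ = b, then M has index 2 or 4 in F_p^*, and S is the union of half of its cosets. Some multiplier then maps S to its complement, contrary to Lemma 1. Hence λ = m and b = 2m, and (8) forces d to be even. This is the second alternative. The final assertions follow. ∎

Theorem B therefore applies. Since j ≥ 2, it gives
$$n<(j+1)^2p.\tag{9}$$

**Lemma 4.** *We have |G| < p⁴. Moreover, (p,j) is none of (13,3), (31,5), (89,11), (151,15). In particular, p = 13 implies j = 2.*

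*Proof.* Put ℓ = λ+1, and let ξ run over the nontrivial eigenvalues of A+I. Taking traces and using (1),
$$\sum\xi^2=b\ell,\qquad \sum\xi^3=b(\ell^2-p\nu).$$
Each ξ has multiplicity at least 2j, so ξ² ≤ μℓ/2. If ℓ ≥ 2μ, then ξ ≤ ℓ/2, and so ℓ²−pν ≤ ℓ²/2. Thus
$$\ell\ge2\mu\ \Longrightarrow\ \ell^2\le2p(\mu-1).\tag{10}$$

It follows that (j+1)ℓ² < 2p². For ℓ ≥ 2μ, use (10) and (j+1)(μ−1) < p. For ℓ < 2μ, use (j+1)ℓ < 2b+ℓ < 2p and ℓ < p. Also m(j+1) ≤ λ(λ+2)/2 < ℓ²/2. By (9),
$$|G|=npm<p^2m(j+1)^2<p^4.$$

If (p,j) = (13,3), then λ = 6 and μ = 2, contrary to (10).

For the other three pairs, λ ≥ 4j also contradicts (10). So λ = 2j, and after scaling S is the subgroup ⟨−1,2⟩ of order 2j. In each case the table gives a vertex y ∉ S and μ common neighbours of 0 and y in Σ. Together with v, that is one too many.

| p | μ | S | y | common neighbours of 0 and y |
|---|---|---|---|---|
| 31 | 4 | ±{1,2,4,8,15} | 3 | −1, 1, 2, 4 |
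| 89 | 6 | ±{1,2,4,8,11,16,22,25,32,39,44} | 3 | −8, −1, 1, 2, 4, 11 |
| 151 | 8 | ±{1,2,4,8,16,19,23,32,33,38,46,59,64,66,75} | 15 | −23, −8, −4, −1, 16, 19, 23, 38 |

∎

## 4. Proof of Theorem A

**Lemma 5.** *Let T be a nonabelian finite simple group, and let p ≥ 13 be a prime dividing |Aut T|, with |T| < p⁴. Then p does not divide |Out T|, and T is PSL(2,q), PSL(3,q) or PSU(3,q).*

*Proof.* We use the classification and the order formulae [5].

If p divides |Out T|, then T has a field automorphism of order p, or is linear or unitary of dimension at least p. In either case |T| > 2^{2p} > p⁴. So p divides |T|.

An alternating group would have order at least p!/2 > p⁴. The sporadic groups and the Tits group are excluded by their orders; the closest is |J₁| = 175560 > 19⁴.

For ²B₂(q), ²G₂(q) and ²F₄(q), the prime p is at most
$$q+\sqrt{2q}+1,\qquad q+\sqrt{3q}+1,\qquad q^2+\sqrt{2q^3}+q+\sqrt{2q}+1,$$
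respectively. In each case |T| > p⁴; the closest is |²B₂(8)| = 29120 > 13⁴.

For the other groups of Lie type over F_q, let l and D be the rank and dimension of the algebraic group. Let δ ≤ q+1 be the order of the outer diagonal automorphism group. Then p < 2q^l and |T| > q^D/(2δ), so q^{D−4l} < 32δ. This leaves only the types A₁, A₂, A₃ and B₂, including unitary forms.

In type A₃ we have p ≤ q²+q+1 and q ≥ 3, so |T| > q^{15}/8 > p⁴. In type B₂ we have p ≤ q²+1 and q ≥ 4, so |T| > q^{10}/4 > p⁴. ∎

The graphs X_p have the properties stated in Theorem A, by [6]. For the converse, let Γ be a counterexample with the fewest vertices. By Lemma 2 we have j ≥ 2, so Lemmas 3 and 4 and the bound (9) apply.

### Reduction

We use the standard normal quotient method (see [11, §3.1]). First observe:

(∗) *For any intransitive normal subgroup of G, the neighbours of a vertex lie in distinct orbits.*

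Otherwise, by primitivity of G_v on Γ(v), each neighbourhood lies in a single orbit. Every edge is in a triangle, so the subgroup would be transitive.

Let N be a maximal intransitive normal subgroup of G, possibly trivial. By (∗), N is semiregular, and the quotient graph Γ_N has valency p and contains triangles. The group Ḡ = G/N acts faithfully on Γ_N with vertex stabiliser P⋊M. All its nontrivial normal subgroups are transitive.

If one pair at distance 2 in Γ maps to an edge, then all do, and Γ_N is complete. Otherwise Γ_N is 2-distance-transitive with local graph Σ. In that case, if N ≠ 1, minimality makes Σ a Paley graph, contrary to Lemma 1. Hence
$$N=1\quad\text{or}\quad\Gamma_N=K_{p+1}.$$

Let T be a minimal normal subgroup of Ḡ. Since T is transitive and P fixes a vertex, P does not centralise T.

### Case I: T is nonabelian

As |T| < p⁴, the group T has fewer than p simple factors, so P normalises each of them. By Lemma 5, p divides the order of a factor. That order exceeds p² by Sylow's theorem, so T is simple.

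If the centraliser of T in Ḡ were nontrivial, it would be transitive and isomorphic to T, giving |Ḡ| > p⁴. Thus P ≤ T ≤ Ḡ ≤ Aut T. With m₀ = |M ∩ T|, the bound (9) gives
$$|T|<m_0(j+1)^2p^2.\tag{11}$$
We go through the groups of Lemma 5, writing q = q₀^f with q₀ prime.

**(a) T = PSL(2,q) with p dividing q.** Then q = p, since |T| < p⁴. If Γ_N is complete, then m ≥ (p−1)/2, contrary to Lemma 3. So N = 1.

Each vertex stabiliser is the unique subgroup of order pm in a Borel subgroup of G. Any two Borel subgroups share a cyclic torus. The subgroup of order m in this torus lies in both corresponding vertex stabilisers. Hence d = m and j = 1, a contradiction.

**(b) T = PSL(2,q) with p dividing q±1.** The normaliser of P in T is dihedral, and the group induced on P by its normaliser in Aut T has order dividing 2f. Thus m₀ ≤ 2 and m divides 2f. By Lemma 3, j divides f.

Put δ = gcd(2,q−1). Then p ≤ (q+1)/δ, so (11) gives
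$$\delta(q-2)<|T|/p^2<2(f+1)^2.$$
Since f ≥ 2 and p ≥ 13, only five pairs (q,p) remain.

- For (16,17), j and m are even but p ≠ 3m+1, contrary to Lemma 3.
- For (32,31), we have j = 5, contrary to Lemma 4.
- For (64,13) and (128,43), the orders 262080 and 2097024 violate (11).
- For (128,127), Lemma 3 forces m to be odd. So m₀ = 1, and (11) fails.

**(c) T = PSL(3,q) or PSU(3,q).** Here |T| > (q+1)⁴, so p > q+1. Thus p divides q²+q+1 or q²−q+1, respectively, and P lies in a Singer torus. Its normaliser gives m₀ ≤ 3 and m | 6f. By Lemma 3, j ≤ 3f. Now (11) gives
$$q^3(q-2)<|T|/p^2<3(3f+1)^2,$$
so q ≤ 4. Then p = 13, and j = 2 by Lemma 4. But |T| ≥ 5616 > 27·13², contrary to (11).

### Case II: T is abelian

Now Γ_N = Cay(T,Ω), where Ω is a P-orbit generating T. Since Ω is inverse-closed and has odd size, it contains an involution. Thus T is elementary abelian of order 2^a for some a.

As an F₂P-module, T is cyclic and has no nonzero fixed vector. So the eigenvalues of a generator of P on T are distinct primitive p-th roots of unity. Since T is irreducible under P⋊M, they form one orbit of ⟨2,M⟩ ≤ F_p^*. If a₀ is the order of 2 modulo p, then
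$$a=\operatorname{lcm}(a_0,m),\qquad 2^a<(j+1)^2p.\tag{12}$$

Suppose m is even. Then 2^m < (m/2+1)²(3m+1) by Lemma 3. So (m,p) is (4,13), (6,19) or (10,31). In the first two cases a₀ is 12 or 18, contrary to (12). In the third, j = 5, contrary to Lemma 4.

So m is odd. If a > a₀, then a ≥ 3a₀ ≥ 15 and p < 2^{a/3}. Then (12) gives 2^{2a/3} < (a+1)², which is false. Hence a = a₀, and j | m | a. We can identify T with the field of order 2^a, and Ω with its group of p-th roots of unity.

**(a) Γ_N is complete.** Then p = 2^a−1, so a is prime and j = m = a. By Lemmas 3 and 4, a ≥ 7. By (9), |N| < (a+1)² < p, so P centralises N.

Let E be the preimage of T in G. It is regular on the vertices and has order prime to p. Put K = [E,P]. Then K is normal in G = E(P⋊M), and KN = E. Also K centralises N, because C_G(N) is normal and contains P.

Commutation in K therefore induces a P-invariant bilinear map T × T → K ∩ N. If it were nonzero, T would be a self-dual F₂P-module. This would give −1 ∈ ⟨2⟩ in F_p^*, which is impossible since a is odd. So K is abelian.

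By coprime action, K = [K,P] and C_K(P) = 1. Hence K ∩ N = 1 and |K| = p+1 < n, so K is intransitive. But P acts trivially on E/K, so the P-orbit Γ(v) lies in a single K-orbit. This contradicts (∗).

**(b) N = 1.** The Frobenius map is an automorphism of Γ, so m = a, and a is odd. Put e = (n−1)/p. Both e and j are odd, and n ≥ 1+p+jp. With (9), this gives
$$j+2\le e<(j+1)^2.\tag{13}$$

The nontrivial eigenvalues of Γ are Gauss periods, so they have absolute value at most √n. Their squares sum to np−p². Counting closed walks of length 4,
$$np\,(p+\lambda^2+j\mu^2)\le p^4+n(np-p^2).$$
Since λ+jμ = p−1, Cauchy–Schwarz gives p+λ²+jμ² ≥ p²/(j+1). Hence p²/(j+1) ≤ p²/e + ep, that is,
$$p(e-j-1)\le e^2(j+1).\tag{14}$$

The function e³/(e−j−1) is convex on the interval (13). Evaluating it at the endpoints gives
$$2^a-1=ep\le\frac{(j+1)e^3}{e-j-1}\le\frac{(j+1)^6}{j}\le\frac{(a+1)^6}{a}.$$
As a is odd, this forces a ≤ 21. Since 2^a−1 = ep is composite, a is 9, 11, 15 or 21. The primes p modulo which 2 has these orders are all excluded:

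| a | p | e | contradiction |
|---|---|---|---|
| 9 | 73 | 7 | j = 3 by (13), and (14) reads 219 ≤ 196 |
| 11 | 23 | 89 | 4m > p−1, contrary to Lemma 3 |
| 11 | 89 | 23 | j = 11, contrary to Lemma 4 |
| 15 | 151 | 217 | j = 15 by (13), contrary to Lemma 4 |
| 21 | 337 | 6223 | e > 22², contrary to (13) |

This completes the proof of Theorem A. ∎

## 5. Sharpness

Arc-transitivity does not suffice in Theorem A. For each prime p ≥ 7, the (2,3,p) triangle group is infinite and residually finite. The resulting regular triangulations of surfaces give infinitely many arc-transitive graphs of valency p and girth 3.

In [6], the conditions "girth 3" and "not 2-arc-transitive" are interchangeable. Under the hypothesis of Theorem A they are not.

**Proposition 6.** *For every prime p ≡ 7 (mod 8) with p > 23, there is a 2-distance-transitive graph of valency p and girth 4 that is not 2-arc-transitive.*

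*Proof.* Let C be a binary quadratic residue code of length p and dimension (p+1)/2. By the square root bound, its minimum distance is at least √p > 5.

Let Γ be the Cayley graph of F₂^p/C with respect to the unit vectors. It has girth 4, and Γ₂(0) corresponds bijectively to the 2-subsets of coordinates. The maps x ↦ ax+c, with a a nonzero square, preserve C. They are transitive on 2-subsets because −1 is a nonsquare. So Γ is 2-distance-transitive.

Opposite edges of any 4-cycle have the same coordinate direction. An automorphism fixing 0 therefore permutes the directions in the same way at every vertex. It maps closed walks to closed walks, so this permutation preserves C.

For p > 23, the permutation automorphism group of the extended binary quadratic residue code is PSL(2,p) [9]. Its point stabiliser is not 2-transitive on the remaining p coordinates. Hence Γ is not 2-arc-transitive. ∎
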